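\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{formula}{Formula}
\newtheorem{note}{Note}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill{\bf q.e.d.}\par\medskip}
\newcommand{\PP}{\mathbf{P}}

\title{A Short Proof of the Ideal Thurston--Andreev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leibon showed that a Delaunay decomposition of a compact hyperbolic surface is
determined by its combinatorics together with the angles, in $(0,\pi]$, at which
neighboring circumscribing circles meet, and that explicit linear conditions
decide which angles occur. We give a short self-contained proof. It uses the
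convex energy of Bobenko and Springborn. We observe that this energy is bounded
below by an integral, over level sets, of exactly the quantities that Leibon's
inequalities declare to be positive. Hence the energy has a minimum. No flow
theorem, linear programming, invariance of domain, or analysis of degenerating
patterns is needed.
\end{abstract}

\section{Introduction}

A pattern of circles can carry enough information to determine the geometry of
the surface on which it lies. The best known instance is the Thurston--Andreev
theorem \cite{Th}, in which the circles overlap at prescribed angles of at most
$\pi/2$. In his thesis \cite{Le1} (see also \cite{Le2}) Leibon removed this bound
for \emph{ideal} patterns, those formed by the circumscribing circles of the faces
of a geodesic decomposition. His main theorem can be summarized as follows. The
precise statement is Theorem \ref{main} below.

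\begin{result}
Assign an angle in $(0,\pi]$ to each edge of a triangular decomposition of a
compact surface. At most one hyperbolic structure with geodesic edges has these as
the intersection angles of its circumscribing circles. Such a structure exists
exactly when the angles satisfy an explicit list of linear conditions.
\end{result}

The important condition on the list is that, for every nonempty set $S$ of faces,
the total angle $\theta(S)$ on the edges of $S$ exceeds $\pi|S|$.

Leibon's proof has two steps, like the related arguments of Colin de Verdi\`ere
\cite{Co}. First a long combinatorial argument converts the inequalities into a
system of formal triangle angles. Then a hyperbolic volume is maximized over such
systems. Bobenko and Springborn \cite{BS} simplified the second step by finding an
unconstrained convex energy in the radii of the circles. They retained the first
step: to see that their energy has a minimum they use a ``coherent angle system'',
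which they obtain from the feasible flow theorem.

Other proofs work without an angle system. The simplest one I know is Guo's
\cite[Section 3]{Gu}, which follows Thurston's continuity method. It shows that
the map from radii to cone angles is injective, deduces that its image is open,
and proves that the image is closed by following triangles as their sides tend to
$0$ or $\infty$. There are further proofs by Zhou \cite{Zh} and by Ge, Hua and
Zhou \cite{GHZ}. Recently Li, Hu, Qi and Sun \cite{LHQS} proved a spherical
analogue by Perron's method, again from monotonicity and degeneration lemmas, and
remarked that the method also applies to hyperbolic patterns.

The point of this paper is that the first step can simply be left out. In suitable
coordinates $x_f$, one for each face, the energy $W$ satisfies
\[
 W(x)\ \ge\ \int_0^\infty \bigl(\theta(S_t)-\pi|S_t|\bigr)\,dt,
 \qquad S_t=\{f : |x_f|>t\}.
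\]
Leibon's inequalities say that the integrand is positive until $S_t$ becomes
empty. So $W$ tends to infinity with $x$, and being strictly convex it has exactly
one critical point. This gives existence and uniqueness together.

The energy, its convexity, the angle formula behind it, and the sign argument at
the end of Proposition \ref{core} are due to Bobenko and Springborn. They are
rederived here in a few lines. The necessity of the linear conditions is proved
essentially as in \cite{Le1}. Integrating a set function over level sets is a
standard device, known as the Lov\'asz extension \cite{Lo}, and a similar slicing
occurs in Guo's linear programming construction of angle systems
\cite[Section 4.1]{Gu}. What is new, to my knowledge, is its direct application to
the energy.

Section \ref{state} states the theorem for closed surfaces, with arbitrary
polygons as faces. Sections \ref{caps} and \ref{radii} translate it into an
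equation for the radii, and section \ref{energy} solves that equation. Section
\ref{bdry} treats surfaces with boundary. Only calculus and elementary hyperbolic
geometry are assumed. The other topics of the thesis (angles larger than $\pi$,
random triangulations, and the classical uniformization theorem) are not treated.

\section{The Ideal Thurston--Andreev Theorem}

\subsection{Statement and Notation}\label{state}

Let $M$ be a closed connected surface, orientable or not. A \emph{polygonal
decomposition} $\PP$ presents $M$ as finitely many polygons, each with at least
three sides, with the sides glued in pairs. This includes the triangular and
polygonal decompositions of \cite{Le1}. Write $E$ and $F$ for the sets of edges
and faces. An edge may be a loop, and may have the same face on both sides. A sum
over $e\in v$ runs over the ends of edges at the vertex $v$, and a sum over
$e\in f$ runs over the sides of the face $f$. The faces on the two sides of $e$
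are always called $f$ and $g$.

A \emph{disk} is a closed convex region of $H^2$ bounded by a circle, a horocycle,
or a non-geodesic equidistant curve. The last two kinds are allowed so that every
triangle has a circumscribing disk; Lemma \ref{bounded} will rule them out. A
polygon $f$ is \emph{inscribed} if it is the convex hull of finitely many boundary
points of a disk $D_f$. Each side $e$ cuts $D_f$ into two pieces, and the piece
not containing $f$ is the \emph{cap} of $f$ at $e$. Let $\theta^e_f\in(0,\pi)$ be
the angle of the cap at either end of $e$.

\begin{definition}
A pattern on $\PP$ is a hyperbolic metric on $M$ in which every face is an
inscribed polygon. Its intersection angle at $e$ is
\[ \theta^e=\theta^e_f+\theta^e_g . \]
Two patterns are regarded as the same if they differ by an isometry that takes
each face to itself, preserving its sides.
\end{definition}

Now let $\theta\in(0,\pi]^E$ be arbitrary. Call $e$ \emph{flat} if $\theta^e=\pi$.
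For $S\subset F$ let $\theta(S)$ be the sum of $\theta^e$ over the edges that lie
on at least one face of $S$, each edge counted once. The linear conditions are
these.
\begin{itemize}
\item[$(n_1)$] $\sum_{e\in v}(\pi-\theta^e)=2\pi$ at every vertex $v$.
\item[$(n_2)$] $\theta(S)>\pi|S|$ for every nonempty $S\subset F$.
\item[$(n_3)$] No cycle of the dual graph consists entirely of flat edges.
\end{itemize}

\begin{theorem}[Leibon]\label{main}
A vector $\theta\in(0,\pi]^E$ is the vector of intersection angles of a pattern on
$\PP$ if and only if it satisfies $(n_1)$, $(n_2)$ and $(n_3)$. The pattern is
unique.
\end{theorem}

In \cite{Le1} condition $(n_3)$ says that the angles along a closed chain of $n$
edges add up to less than $n\pi$, which for angles in $(0,\pi]$ amounts to the
condition above. We need to assume neither the thesis's further condition $(n_4)$
nor $\chi(M)<0$.

\subsection{Caps and the Necessary Conditions}\label{caps}

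At the corner of an inscribed polygon $f$ between the sides $e$ and $e'$, the
polygon and the two caps fill a straight angle. So
\begin{equation}\label{corner}
 \text{the angle of $f$ at this corner is }\ \pi-\theta^e_f-\theta^{e'}_f .
\end{equation}
For a triangle with angles $A,B,C$, where $A$ is opposite $e$, this gives
$\theta^e_f=(\pi+A-B-C)/2$. Thus our intersection angles agree with those of
\cite{Le1}.

\begin{fact}\label{nest}
Lay out two inscribed polygons $f$ and $g$ in $H^2$ on opposite sides of a common
side $e$. If $\theta^e\le\pi$, the cap of $f$ at $e$ lies in the piece of $D_g$
containing $g$, and likewise with $f$ and $g$ exchanged. If $\theta^e=\pi$ then
$D_f=D_g$. If $\theta^e<\pi$ then $D_f\cap D_g$ is the union of the two caps, a
lens with angle $\theta^e$.
\end{fact}

\begin{proof}
The two regions being compared lie on the same side of $e$. In the Poincar\'e
model they are cut out by circular arcs that join the ends of $e$ and make the
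angles $\theta^e_f$ and $\pi-\theta^e_g$ with $e$. Such regions are nested in the
order of their angles.
\end{proof}

\begin{lemma}\label{bounded}
In a pattern with all $\theta^e\le\pi$, every $D_f$ is bounded by a circle.
\end{lemma}

\begin{proof}
If $D_f$ is unbounded, the vertices of $f$ lie in order along a horocycle or an
equidistant curve. Call the side joining the first vertex to the last the long
side of $f$. It is strictly longer than the other sides, because on these curves a
longer arc has a longer chord. It cuts $D_f$ into an unbounded cap and a bounded
piece containing $f$.

Suppose there are such faces, and choose $f$ with its long side $e$ as long as
possible. By Fact \ref{nest}, the piece of $D_g$ cut off by $e$ and containing $g$
is unbounded. So $g$ has a long side, and it is not $e$. It is therefore longer
than $e$, a contradiction.
\end{proof}

From now on every disk has a center and a radius. The \emph{central angle} of a
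cap is the angle subtended at the center by its arc. A cap is determined up to
isometry by its radius and central angle, and the central angles of the caps of
one face add up to $2\pi$.

\begin{lemma}\label{nec}
A pattern with all $\theta^e\le\pi$ satisfies $(n_1)$, $(n_2)$ and $(n_3)$.
\end{lemma}

\begin{proof}
Summing \eqref{corner} around a vertex gives $(n_1)$. Summing it around a face and
using the Gauss--Bonnet formula gives
$\sum_{e\in f}\theta^e_f=\pi+\frac12\,\mathrm{area}(f)$. Hence
$\theta(S)\ge\sum_{f\in S}\sum_{e\in f}\theta^e_f>\pi|S|$, which is $(n_2)$.

The two caps at a flat edge make up one disk. So along a dual cycle of $n$ flat
edges the central angles would add up to $2\pi n$. But each of the $n$ faces on
the cycle contributes only two of its caps, and hence less than $2\pi$. This
proves $(n_3)$.
\end{proof}

\subsection{The Reduction to an Equation for the Radii}\label{radii}

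A flat edge is just a diagonal of a larger inscribed polygon, so it can be erased.

\begin{lemma}\label{erase}
It is enough to prove existence and uniqueness in Theorem \ref{main} when no edge
is flat.
\end{lemma}

\begin{proof}
Let $\theta$ satisfy $(n_1)$--$(n_3)$ and let $e$ be flat. By $(n_3)$ its faces
$f$ and $g$ are distinct, so erasing $e$ merges them into one polygon. Condition
$(n_1)$ persists, since $e$ contributed $0$. Condition $(n_2)$ persists, since for
a set containing the merged face both sides drop by $\pi$. Condition $(n_3)$
persists, since contracting an edge of a forest leaves a forest.

In a pattern with angles $\theta$ we have $D_f=D_g$ by Fact \ref{nest}, so
$f\cup g$ is an inscribed polygon with the same caps at the remaining sides.
Conversely, a diagonal drawn in an inscribed polygon is a flat edge. Thus the
patterns before and after erasing $e$ correspond one to one. Repeat until no flat
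edge is left.
\end{proof}

The next formula is the only trigonometry in the proof. For $\theta\in(0,\pi)$ and
real $z$ put
\[
 h_\theta(z)=\arg\cosh\Bigl(z+\frac{i\theta}{2}\Bigr)
 =\arctan\Bigl(\tan\frac{\theta}{2}\,\tanh z\Bigr).
\]
This function is odd and strictly increasing, and it tends to $\pm\theta/2$
exponentially fast as $z\to\pm\infty$. We describe a radius $r>0$ by the
\emph{coordinate} $x>0$ defined by $\tanh(r/2)=e^{-2x}$.

\begin{formula}\label{lens}
Given $x,y>0$ and $\theta\in(0,\pi)$, there is up to isometry exactly one pair of
disks whose radii have coordinates $x$ and $y$ and which meet in a lens with angle
$\theta$. The arc of the first circle that bounds the lens has central angle
$2\alpha$, where
\[ \alpha=h_\theta(x+y)+h_\theta(x-y). \]
\end{formula}

\begin{proof}
The lens has angle $\theta$ exactly when the radii drawn to a crossing point of
the circles enclose the angle $\pi-\theta$. So up to isometry, in the Poincar\'e
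disk, a crossing point is at $0$ and the centers are at $a$ and $-be^{i\theta}$,
where $a=e^{-2x}$ and $b=e^{-2y}$. The arc is bisected by the ray from the first
center through the second. Hence $\alpha$ is the angle at the first center between
the crossing point and the second center.

The isometry $w\mapsto(a-w)/(1-aw)$ sends the first center to $0$, the crossing
point to the positive real axis, and the second center to
\[
 \frac{a+be^{i\theta}}{1+abe^{i\theta}}
 =\frac{\cosh(x-y+i\theta/2)}{\cosh(x+y-i\theta/2)} .
\]
This number has argument $h_\theta(x-y)+h_\theta(x+y)$, which lies in $(0,\theta)$
because $x>0$.
\end{proof}

Write $h_e$ for $h_{\theta^e}$.

\begin{lemma}\label{glue}
Let $\theta\in(0,\pi)^E$ satisfy $(n_1)$. Taking the coordinates of the radii is a
bijection from the patterns with angles $\theta$ to the solutions
$x\in(0,\infty)^F$ of
\begin{equation}\label{eq}
 \sum_{e\in f}\bigl(h_e(x_f+x_g)+h_e(x_f-x_g)\bigr)=\pi
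 \qquad\text{for all } f\in F,
\end{equation}
where $g$ denotes the face across $e$ from $f$.
\end{lemma}

\begin{proof}
Call the summand $\alpha^e_f$. In a pattern, the cap of $f$ at $e$ has central
angle $2\alpha^e_f$, by Fact \ref{nest} and Formula \ref{lens}. So \eqref{eq}
holds. Moreover the radii determine the central angles, hence the faces, hence the
pattern.

Conversely let $x$ be a positive solution. For each $f$, cut a circle whose radius
has coordinate $x_f$ into consecutive arcs with central angles $2\alpha^e_f$, in
the order of the sides of $f$. This is possible by \eqref{eq}. Realize $f$ as the
convex hull of the cut points. The two caps belonging to an edge $e$ are then
congruent to the two pieces into which the common chord cuts the lens of Formula
\ref{lens}. So their chords have the same length, and their angles add up to
$\theta^e$. The polygons can therefore be glued as $\PP$ prescribes. By
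\eqref{corner} and $(n_1)$ the total angle at each vertex is $2\pi$, so the result
is a hyperbolic metric on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{energy}

By Lemmas \ref{nec}, \ref{erase} and \ref{glue}, the theorem comes down to the
following statement.

\begin{proposition}\label{core}
If $\theta\in(0,\pi)^E$ satisfies $(n_2)$, then \eqref{eq} has exactly one
solution $x\in\mathbb{R}^F$, and all its entries are positive.
\end{proposition}

\begin{proof}
An antiderivative of $h_e$ is even and strictly convex, and it differs from
$\theta^e|z|/2$ by a bounded function. Choose one, $H_e$, with
$H_e(z)\ge\theta^e|z|/2$ for all $z$. Define the energy on $\mathbb{R}^F$ by
\[
 W(x)=\sum_{e\in E}\bigl(H_e(x_f+x_g)+H_e(x_f-x_g)\bigr)-\pi\sum_{f\in F}x_f .
\]
Its critical points are precisely the solutions of \eqref{eq}. (An edge with $f=g$
contributes $2h_e(2x_f)$ both to $\partial W/\partial x_f$ and to \eqref{eq}.)
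Each edge term is strictly convex in the variables it involves, and every variable
occurs in some edge term. So $W$ is strictly convex, and has at most one critical
point.

Let $\delta>0$ be the least value of $\theta(S)-\pi|S|$ over nonempty
$S\subset F$. Given $x$ and $t\ge0$, let $S_t=\{f:|x_f|>t\}$. A face $f$ is
counted in $|S_t|$ exactly when $t<|x_f|$, and an edge $e$ is counted in
$\theta(S_t)$ exactly when $t<\max(|x_f|,|x_g|)$. Since
$|p+q|+|p-q|=2\max(|p|,|q|)$, we get
\begin{align*}
 W(x)\ &\ge\ \sum_{e\in E}\theta^e\max(|x_f|,|x_g|)-\pi\sum_{f\in F}|x_f| \\
 &=\ \int_0^\infty\bigl(\theta(S_t)-\pi|S_t|\bigr)\,dt
 \ \ge\ \delta\,\max_{f\in F}|x_f| .
\end{align*}
Therefore $W$ attains a minimum, and the minimizer $x$ is the unique solution.

If some $x_f\le0$, then every summand $h_e(x_g+x_f)-h_e(x_g-x_f)$ in the equation
for $f$ is at most $0$, so the sum cannot be $\pi$. Hence all $x_f>0$.
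\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{note}
For angles in $(0,\pi]$, the first step of Leibon's proof is now a consequence of
the theorem. That step asks for positive triangle angles, with sum less than $\pi$
in each triangle, whose formal intersection angles are $\theta$. The angles of the
pattern are such a system.
\end{note}

\section{Surfaces with Boundary}\label{bdry}

Now let some sides of the polygons remain unglued, so that $M$ has boundary. A
pattern is required to have geodesic boundary, and its angle at a boundary edge
$e$ of $f$ is the single cap angle $\theta^e=\theta^e_f$. We allow
$\theta^e\in(0,\pi]$ on interior edges and $\theta^e\in(0,\pi/2]$ on boundary
edges. A boundary edge is called flat if $\theta^e=\pi/2$.

As in \cite{Le1}, put $\psi^e=\pi-\theta^e$ on interior edges and
$\psi^e=\pi/2-\theta^e$ on boundary edges. Condition $(n_1)$ now asks that
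$\sum_{e\in v}\psi^e$ be $2\pi$ at interior vertices and $\pi$ at boundary
vertices. Condition $(n_2)$ is unchanged. In $(n_3)$ the dual graph is given one
extra node, lying across all the boundary edges.

\begin{theorem}
With these conventions, Theorem \ref{main} holds for compact surfaces with
boundary.
\end{theorem}

\begin{proof}
On the double $2M$ define $\tilde\theta$ to be $\theta^e$ on both copies of an
interior edge $e$, and $2\theta^e$ on a boundary edge $e$. We claim that each
condition holds for $\theta$ if and only if it holds for $\tilde\theta$.

For $(n_1)$ this is immediate. For $(n_2)$, a set of faces of $2M$ has the form
$S\cup\overline{T}$, where $S,T\subset F$ and the bar denotes the mirror image. We
have $\tilde\theta(S\cup\overline{T})\ge\theta(S)+\theta(T)$, with equality when
$S=T$, and this gives both implications. Finally, both versions of $(n_3)$ say
that the interior flat edges of $M$ form a forest in the dual graph, each tree of
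which meets at most one flat boundary edge.

A pattern on $M$ with angles $\theta$ doubles to a pattern on $2M$ with angles
$\tilde\theta$. So necessity and uniqueness follow from Theorem \ref{main}.
Conversely, if the conditions hold then $2M$ has a pattern with angles
$\tilde\theta$, and by uniqueness it is the same as its mirror image. Hence the
two caps at a boundary edge $e$ each have angle $\theta^e$, and the faces of $M$
have total angle $\pi$ at each boundary vertex. These faces form the required
pattern.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.~I. Bobenko and B.~A. Springborn,
\emph{Variational principles for circle patterns and Koebe's theorem},
Trans. Amer. Math. Soc. 356 (2004), 659--689. arXiv:math/0203250.

\bibitem{Co} Y. Colin de Verdi\`ere,
\emph{Un principe variationnel pour les empilements de cercles},
Invent. Math. 104 (1991), 655--669.

\bibitem{GHZ} H. Ge, B. Hua and Z. Zhou,
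\emph{Combinatorial Ricci flows for ideal circle patterns},
Adv. Math. 383 (2021), 107698.

\bibitem{Gu} R. Guo,
\emph{A note on circle patterns on surfaces},
Geom. Dedicata 125 (2007), 175--190. arXiv:math/0703183.

\bibitem{Le1} G. Leibon,
\emph{Random Delaunay triangulations, the Thurston--Andreev theorem, and metric
uniformization}, Ph.D. thesis, University of California, San Diego, 1999.
arXiv:math/0011016.

\bibitem{Le2} G. Leibon,
\emph{Characterizing the Delaunay decompositions of compact hyperbolic surfaces},
Geom. Topol. 6 (2002), 361--391.

\bibitem{LHQS} L. Li, J. Hu, Y. Qi and Y. Sun,
\emph{Perron's method and spherical ideal circle patterns with prescribed total
geodesic curvatures}, arXiv:2603.27363 (2026).

\bibitem{Lo} L. Lov\'asz,
\emph{Submodular functions and convexity}, in Mathematical Programming: The State
of the Art, Springer, 1983, 235--257.

\bibitem{Th} W.~P. Thurston,
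\emph{The geometry and topology of three-manifolds}, Princeton lecture notes,
Chapter 13.

\bibitem{Zh} Z. Zhou,
\emph{Circle patterns with obtuse exterior intersection angles},
arXiv:1703.01768 (2017).

\end{thebibliography}

\end{document}
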